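\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\cO{{\mathcal O}}
\newcommand\cC{{\mathcal C}}
\newcommand\cM{{\mathcal M}}
\newcommand\cP{{\mathcal P}}
\newcommand\D{{\mathcal D}}
\newcommand\G{{\mathrm G}}
\newcommand\Gb{\overline{\mathrm G}}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\Sel{\operatorname{Sel}}
\newcommand\sub{\operatorname{sub}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\rnu{\mathrm{L}_H^{nu}(x)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
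\newtheorem{step}{Step}

\begin{document}

\title[Counting non-uniform lattices: the second term]{Counting non-uniform lattices:\\ the second term and the class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belolipetsky and Lubotzky proved that a $2$-generic simple Lie group $H$ of real rank at least $2$ has $x^{(\gamma(H)+o(1))\log x/\log\log x}$ conjugacy classes of non-uniform lattices of covolume at most $x$. We find the next term: the logarithm of this number is
$$\frac{\gamma(H)(\log x)^2}{\log\log x-\log\log\log\log x+O(1)}.$$
We prove the same formula for several families of semisimple groups. For every semisimple group of higher rank with irreducible non-uniform lattices, we prove it for those lattices that lie in principal arithmetic subgroups, and we compute the upper growth constant of all of them exactly in terms of class groups. No form of the Riemann hypothesis is used.
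\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a connected semisimple Lie group with trivial center, no compact factors and real rank at least $2$, and fix a Haar measure $\mu$ on it. All lattices in this paper are irreducible. We assume that $H$ has a non-uniform lattice, which is automatic when $H$ is simple. Write $\rnu$ for the number of conjugacy classes of non-uniform lattices in $H$ of covolume at most $x$; it is finite by Wang's theorem. The simple factors of $H$ share one absolute root system. Let $R$ be the number of its positive roots divided by its rank, and put
$$\gamma(H)=\frac{(\sqrt{R(R+1)}-R)^2}{4R^2},\qquad \lambda(x)=\frac{(\log x)^2}{\log_2x},$$
where $\log_j$ is the $j$-fold iterate of the natural logarithm.

The constant $\gamma(H)$ was found by Goldfeld, Lubotzky and Pyber \cite{GLP} and by Lubotzky and Nikolov \cite{LN} in their work on the subgroup growth of a single lattice. It was conjectured in \cite{GLNP}, refining \cite{BGLM}, to govern the number of all lattices. Uniform lattices turned out to be far too numerous for this \cite{BL1}. What remains of the conjecture is the assertion
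\begin{equation}\label{conj}
\lim_{x\to\infty}\frac{\log\rnu}{\lambda(x)}=\gamma(H).
\end{equation}
Call $H$ \emph{$2$-generic} if its type is not $\mathrm D_4$, not $\mathrm E_6$, and not $\mathrm A_{n-1}$ with $n$ divisible by an odd prime. The main theorem of Belolipetsky and Lubotzky \cite{BL2} is \eqref{conj} for simple $2$-generic $H$. For general semisimple $H$ they obtained the lower bound under the generalized Riemann hypothesis (GRH), and the upper bound under the conjecture that $\rk_\ell\Cl(k)=o(\log\D_k/\sqrt{\log_2\D_k})$ for number fields $k$ of fixed degree and discriminant $\D_k$. They also showed that \eqref{conj} for all $H$ would imply this conjecture for odd $\ell$, with $O$ in place of $o$.

Our first result sharpens and extends their theorem.

\begin{theorem}\label{t1}
Suppose that either
\begin{itemize}
\item[(a)] $H$ is $2$-generic, and is simple or a product of two absolutely simple real groups; or
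\item[(b)] $H$ is of type $\mathrm G_2$, $\mathrm F_4$ or $\mathrm E_8$, with any number of factors.
\end{itemize}
Then $N(x)=\rnu$ satisfies
\begin{equation}\label{main}
\log N(x)=\frac{\gamma(H)(\log x)^2}{\log_2x-\log_4x+O(1)}.
\end{equation}
The same holds if only torsion-free lattices are counted.
\end{theorem}

Thus the ratio in \eqref{conj} is $\gamma(H)\bigl(1+(\log_4x+O(1))/\log_2x\bigr)$. As far as we know, the second term is new even for the subgroup growth of $\SL_3(\Z)$ (see Remark~\ref{rem}).

Now let $H$ be arbitrary. A non-uniform lattice has a field of definition $k$, and its algebraic group determines an extension $K/k$ of degree at most $3$. In Section~\ref{sec:ar} we attach to such a pair a subgroup $\cC(k,K)$ of a product of copies of $\Cl(k)$ and $\Cl(K)$. For inner forms of type $\mathrm A_{n-1}$, for example, it is the $n$-torsion subgroup $\Cl(k)[n]$. Let $v_H(k,K)$ be the least covolume of a non-uniform principal arithmetic subgroup of $H$ belonging to $(k,K)$, and let $\sub(A)$ be the number of subgroups of $A$. Put
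$$\beta(H)=\limsup_{(k,K)}\frac{\log\sub\cC(k,K)}{\lambda(v_H(k,K))}\in[0,\infty],$$
with $\beta(H)=0$ if only finitely many pairs occur.

\begin{theorem}\label{t2}
The following hold for every $H$.
\begin{itemize}
\item[(i)] Formula \eqref{main} holds for the number $N(x)$ of conjugacy classes of non-uniform lattices of covolume at most $x$ that are contained in a principal arithmetic subgroup of $H$.
\item[(ii)] $\displaystyle\limsup_{x\to\infty}\frac{\log\rnu}{\lambda(x)}=\max\{\gamma(H),\beta(H)\}$.
\item[(iii)] If $\beta(H)<\gamma(H)$, then \eqref{main} holds for $N(x)=\rnu$.
\end{itemize}
In particular, \eqref{conj} holds if and only if $\beta(H)\le\gamma(H)$.
\end{theorem}

Part (i) removes the GRH from the lower bound of \cite[Section~7]{BL2}. (The Riemann hypothesis has recently been announced for totally real and CM fields \cite{Liu}. This does not cover the fields of mixed signature that we need, and we do not use it.) Part (ii) replaces the two partial implications of \cite{BL2} by an equivalence.

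\begin{corollary}\label{c3}
{\rm (i)} For $H=\SL_3(\R)$, \eqref{conj} holds if and only if
$$\limsup_K\ \rk_3\Cl(K)\,\frac{\sqrt{\log_2\D_K}}{\log\D_K}\le5\sqrt{\frac{4-\sqrt{15}}{6\log3}}=0.694\ldots,$$
where $K$ runs over the real quadratic fields.

{\rm (ii)} The bound $\rnu=x^{o(\log x)}$ holds for all $H$ if and only if the $\ell$-torsion conjecture is true, that is, $|\Cl(k)[\ell]|=\D_k^{o(1)}$ for every prime $\ell$ as $k$ runs over the number fields of any fixed degree.
\end{corollary}

We do not prove \eqref{conj} for all $H$. The corollary shows exactly what is missing. The $\ell$-torsion conjecture is open already for $\ell=3$ and quadratic fields; see \cite{PTW,FSW} for its status.

\medskip

The lower bound (Section~\ref{sec:lower}) uses the construction of \cite{GLP} with two changes. We take a modulus with many small prime factors, which produces the term $\log_4x$. We also choose the field of definition after the primes, which makes the GRH unnecessary. The upper bound (Section~\ref{sec:upper}) follows the plan of \cite{LN} and \cite{BL2}, but needs sharper forms of both of its ingredients. The extremal problem for abelian groups of \cite[Theorem~5]{GLP} is solved to second order by an entropy inequality for shifted primes (Propositions~\ref{entropy} and~\ref{abelian}). The main estimate of \cite{LN} on subgroups of finite groups of Lie type is reproved without case analysis, for all reductive groups and with only a constant loss (Proposition~\ref{local}). The theorems are deduced in Section~\ref{sec:end}.

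\section{Notations and conventions}

Unless stated otherwise, implied constants depend only on $H$, \emph{bounded} means bounded in terms of $H$, and $x$ is large. Rescaling $\mu$ does not affect the theorems, so by the Kazhdan--Margulis theorem we may assume that all covolumes are at least $1$. Put $\gamma=\gamma(H)$ and
$$X=\log x,\qquad t=X/\log X,\qquad\tau=\log X-\log_3X.$$
Then \eqref{main} reads $\log N(x)=\gamma X^2/\tau+O(t^2)$. An integer of size $x^{O(1)}$ has $O(t)$ distinct prime factors.

Let $H$ have $r_1$ absolutely simple real factors and $r_2$ complex ones, and put $d=r_1+2r_2$. Let $l$ be the rank of its absolute root system; the Coxeter number is $2R$. The numbers $w=(\sqrt{R+1}-\sqrt R)^2$ and $\sigma=(1-w)/2$ satisfy $0<\sigma<\frac12$ and
\begin{equation}\label{ident}
\sigma^2=wR,\quad\sigma(1-\sigma)=w(\sigma+R),\quad\frac R{2R+\sigma}=\sigma,\quad\gamma=\frac w{4R}.
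\end{equation}

For a finite place $v$ of a number field, $\F_v$ is the residue field and $q_v$ is its order. The \emph{rank} $\rk G$ of a finite or profinite group is the least $r$ such that every closed subgroup has $r$ generators.

For a prime power $m=\ell^j>1$ put $\omega_m=\log\ell$. If $A$ is a finite abelian group, $\rk_mA$ is the number of its invariant factors divisible by $m$, so that $\log|A|=\sum_m\omega_m\rk_mA$. Consider the sequences $(a_m)$ with $0\le a_m\le\rk_mA$ that are non-increasing along the powers of each prime. There are at most $|A|$ of them. By Birkhoff's formula \cite{Bu}, the number of subgroups $B$ with $\rk_m(A/B)=a_m$ for all $m$ lies between
\begin{equation}\label{birk}
e^F\quad\text{and}\quad|A|^2e^F,\qquad\text{where }F=\sum_m\omega_ma_m(\rk_mA-a_m).
\end{equation}
Define $\|A\|^2=\frac14\sum_m\omega_m(\rk_mA)^2$. For groups of bounded exponent we then have
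\begin{equation}\label{norm}
\log|A|\asymp\|A\|,\qquad\log\sub(A)=\|A\|^2+O(\|A\|),
\end{equation}
and $\|A\|-\|A'\|=O(\log(|A|/|A'|))$ if $A'$ is a subgroup or a quotient of $A$.

\section{Number theoretic background}

\begin{lemma}\label{genus}
If $K$ is obtained from $\Q$ by at most two successive quadratic extensions and $\D_K$ is large, then $\rk_2\Cl(K)\ll\log\D_K/\log_2\D_K$.
\end{lemma}

\begin{proof}
This is genus theory; see \cite{KW} for a general version. Let $K/F$ be quadratic with involution $\iota$. As $(\iota-1)^2$ kills $\Cl(K)[2]$, we have $\rk_2\Cl(K)\le2\rk_2\Cl(K)^\iota$. The ramified primes and the image of $\Cl(F)$ generate a subgroup of bounded index in $\Cl(K)^\iota$. Apply this to each step.
\end{proof}

\begin{lemma}\label{primes}
Fix $\epsilon>0$. If $y$ is large and $y^\epsilon\le q^*\le y^{1/2-\epsilon}$, there is an integer $q\in[q^*,2q^*]$ such that
$$\#\{p\le y:\ p\equiv1\bmod q\}\gg\frac{y\log_2y}{q^*\log y}.$$
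\end{lemma}

\begin{proof}
There are $c>0$ and a prime $p_y$ such that
\begin{equation}\label{bv}
\sum_{q\le2y^{1/2-\epsilon},\ p_y\nmid q}\Bigl|\psi(y;q,1)-\frac y{\varphi(q)}\Bigr|\ll ye^{-c\sqrt{\log y}}.
\end{equation}
This standard form of the Bombieri--Vinogradov theorem follows from \cite[Chapters 20 and 28]{D}. Primitive characters of conductor above $e^{c'\sqrt{\log y}}$ are treated by Vaughan's inequality, and the others by the classical zero-free region. By the Landau--Page theorem at most one of the latter is exceptional, and $p_y$ is a prime factor of its conductor.

Let $q_0$ be the product of the primes up to $(\log y)^{1/3}$ other than $p_y$. Then $\log q_0\ll(\log y)^{1/3}$ and $q_0/\varphi(q_0)\gg\log_2y$. There are $\gg q^*/q_0$ multiples $q$ of $q_0$ in $[q^*,2q^*]$ that are prime to $p_y$. If all of them had $\psi(y;q,1)<y/2\varphi(q)$, the sum \eqref{bv} would be $\gg y/q_0$, which is false. So one of them has $\psi(y;q,1)\gg(y/q^*)\log_2y$. Proper prime powers contribute only $O(\sqrt y\log y)$.
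\end{proof}

The next result shows, roughly, that shifted primes cannot share more divisibility than this. Let $\Psi_j$ be the $j$-th cyclotomic polynomial. A \emph{cyclotomic sequence of width $c$} is a sequence $x_i=\Psi_{j_i}(p_i)$, $1\le i\le n$, in which $j_i\le c$, the $p_i$ are primes, and no prime occurs more than $c$ times. For $0\le u\le1$ put
$$f(u)=\Bigl(\frac{\max\{u-w,0\}}{1-w}\Bigr)^2\le u.$$

\begin{prop}\label{entropy}
Let $x_1,\dots,x_n$ be a cyclotomic sequence of bounded width, with $n$ large and $\frac1n\sum\log x_i\le5\log n$. For a prime power $m$ let $u_m$ be the proportion of the $x_i$ that are divisible by $m$. Then
$$\frac1n\sum_i\log x_i\ge\sum_m\omega_mf(u_m)+\log\frac{n\log n}{\log_2n}-O(1).$$
\end{prop}

\begin{proof}
Let $q$ be the least common multiple of the prime powers $m$ with $u_m>w$. These are exactly the prime powers dividing $q$, so $w\log q\le\sum\omega_mu_m\le5\log n$. Put $g_i=\gcd(x_i,q)$, $z_i=x_i/g_i$ and $\kappa=\log n/\log_2n$.

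For $g\mid q$ let $N_g(z)$ be the number of $i$ with $g\mid x_i$ and $x_i\le gz$. We claim that, for a constant $c_1$,
\begin{equation}\label{bt}
N_g(z)\le c_1z\quad(z\ge1),\qquad N_g(z)\le c_1z/\kappa\quad(z\ge\sqrt n).
\end{equation}
The first bound holds because each value occurs boundedly often among the $x_i$. For the second, the Brun--Titchmarsh inequality bounds the contribution of the terms $x_i=p_i\pm1$ by $O(gz/(\varphi(g)\log z))$, and $g/\varphi(g)\ll\log_2n$. If $j_i\ge3$, then $p_i\ll\sqrt{gz}$, and $p_i$ lies in one of $O(n^{1/8})$ classes modulo $g$. So these terms contribute $O(n^{1/8}\sqrt z)=O(zn^{-1/8})$.

Let $n_g$ be the number of $i$ with $g_i=g$. By \eqref{bt}, the $j$-th smallest $z_i$ among them is at least $j/c_1$, and at least $\kappa j/c_1$ if $j>c_1\sqrt n$. Since $q$ has $O(n^{1/4})$ divisors,
$$\sum_i\log z_i\ge\sum_g\log(n_g!)+n\log\kappa-O(n)=n\bigl(\log(n\kappa)-h-O(1)\bigr).$$
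Here $h=-\sum_g(n_g/n)\log(n_g/n)$ is the entropy of $g_i$ for a uniformly random $i$. The mean of $\log g_i$ is $\sum_{m\mid q}\omega_mu_m$, and $f(u_m)=0$ for $m\nmid q$. It therefore suffices to prove
\begin{equation}\label{ent}
h\le\sum_{m\mid q}\omega_m\bigl(u_m-f(u_m)\bigr)+O(1).
\end{equation}

Put $\delta=w(1-w)$ and $\theta=1/(1-w)>1$. Direct calculation and the concavity of $u-f(u)$ give
$$u-f(u)\ge\theta(1-u)\ \text{ on }[1-\delta,1],\qquad u-f(u)\ge w\ \text{ on }[w,1-\delta].$$
Write $q=q_1q_2$, where $q_1$ is the least common multiple of the $m$ with $u_m>1-\delta$. The number $g_i$ is determined by $y_i=q_1/\gcd(x_i,q_1)$ together with a divisor of $q_2$. Compare the distribution of $y_i$ with the probability measure $y^{-\theta}/\zeta(\theta)$ on the positive integers. By Gibbs' inequality, the entropy of $y_i$ is at most
$$\frac\theta n\sum_i\log y_i+\log\zeta(\theta)=\theta\sum_{m\mid q_1}\omega_m(1-u_m)+O(1).$$
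By the divisor bound, a random divisor of $q_2$ has entropy at most $w\log q_2+O(1)$. Adding the two estimates gives \eqref{ent}.
\end{proof}

\section{Arithmetic subgroups}\label{sec:ar}

By Margulis' theorem \cite{M}, a non-uniform lattice in $H$ comes from an isotropic, absolutely almost simple, simply connected group $\G$ over a number field $k$. Let $Z$ be the center of $\G$, let $n_0$ be its exponent, and let $\pi:\G\to\Gb$ be the adjoint quotient. Isotropy excludes compact factors, so $H=\pi(\G(k\otimes\R))$ and $k$ has signature $(r_1,r_2)$. The commensurator of the lattice is $H\cap\Gb(k)$. Let $\G^*$ be the quasi-split inner form of $\G$, and let $K$ be its splitting field (a cubic subextension of it in type ${}^6\mathrm D_4$). The pair $(k,K)$ determines $\G^*$.

A coherent family of parahoric subgroups $P_v\le\G(k_v)$ defines the \emph{principal arithmetic subgroups} $\Lambda=\G(k)\cap\prod P_v$ and $\Lambda'=\pi(\Lambda)\le H$. By strong approximation, $\Lambda$ is dense in $\prod P_v$. Reduction of the Bruhat--Tits group schemes modulo an integer $m$ defines congruence subgroups $P_v(m)$ and $\Lambda(m)$, with $[\Lambda:\Lambda(m)]\le m^{O(1)}$. The group $P_v$ maps onto $M_v(\F_v)$ with pro-$p$ kernel, where $M_v$ is a connected reductive group. Let $\cM_v$ be the corresponding group for the special parahoric subgroup of $\G^*(k_v)$ fixed in \cite[1.2]{P}. We call parahoric subgroups of that kind \emph{standard}.

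Prasad's formula \cite[Theorem~3.7]{P} gives
\begin{equation}\label{prasad}
\mu(H/\Lambda')\asymp V\prod_ve_v,\qquad V=\D_k^{\dim\G/2}\bigl(\D_K/\D_k^{[K:k]}\bigr)^{s/2},
\end{equation}
$$1<e_v=\frac{q_v^{(\dim\cM_v+\dim M_v)/2}}{|M_v(\F_v)|}\asymp q_v^{(\dim\cM_v-\dim M_v)/2}.$$
Here $s\ge5$ if $K\ne k$, and $s=j(2j+3)$ for outer forms of type $\mathrm A_{2j}$. For standard $P_v$ we have $e_v=1+O(q_v^{-2})$. Call $v$ \emph{bad} if $P_v$ is not hyperspecial. A bad place either ramifies in $K$ or has $e_v\ge q_v^2/(q_v+1)$ \cite[Proposition~2.10]{P}. So if $\mu(H/\Lambda')\le x^{O(1)}$, then $\prod_{v\text{ bad}}q_v\le x^{O(1)}$, and there are $O(t)$ bad places.

We use the following known results, all of which are recalled in \cite[Sections 4 and 6]{BL2}.

\begin{prop}\label{known}
Let $\Gamma_0$ be a maximal non-uniform lattice in $H$ of covolume at most $x$.
\begin{itemize}
\item[(i)] {\rm\cite{BP,B}} We have $\Gamma_0=N_H(\Lambda')$ for a principal arithmetic subgroup $\Lambda$, and $[\Gamma_0:\Lambda']\le x^{O(1)}$.
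\item[(ii)] {\rm\cite{B,BGLS}} Up to conjugacy there are $x^{O(1)}$ such lattices $\Gamma_0$.
\item[(iii)] {\rm\cite[Lemma~4.3]{BL1}} A congruence subgroup of index $n$ in $\Lambda$ contains $\Lambda(m)$ for some $m\le x^{O(1)}n$.
\item[(iv)] {\rm\cite{Ra,PR1}} The congruence kernel of $\Lambda$ has bounded order.
\end{itemize}
\end{prop}

Let $\mathrm T$ be a maximal torus in a Borel $k$-subgroup of $\G^*$, and let $\overline{\mathrm T}$ be its image in the adjoint group. Both are isomorphic to $\mathrm{Res}_{E/k}\mathbb G_m$. Here $E$ is the \'etale algebra given by the Galois action on the vertices of the Dynkin diagram; it is a product of copies of $k$ and $K$. The isogeny $\phi:\mathrm T\to\overline{\mathrm T}$ is given by the Cartan matrix and has kernel $Z$. We define
$$\cC(k,K)=\ker\bigl(\phi:\Cl(E)\to\Cl(E)\bigr).$$
Multiplication by $n_0$ factors through $\phi$, so this group is killed by $n_0$. The next proposition is a two-sided form of estimates that go back to Rohlfs \cite{Ro} and Borel--Prasad \cite{BP}.

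\begin{prop}\label{selmer}
Let $\Lambda$ be a principal arithmetic subgroup with $b$ bad places, and let $Q=N_H(\Lambda')/\Lambda'$. The connecting homomorphism $\partial:\Gb(k)\to H^1(k,Z)$ induces an embedding of $Q$, and
$$\|Q\|=\|\cC(k,K)\|+O(b+1).$$
\end{prop}

\begin{proof}
An element of $H\cap\Gb(k)$ normalizes $\Lambda'$ if and only if it normalizes every $P_v$. Parahoric subgroups are self-normalizing in $\G(k_v)$, and $\ker\partial=\pi(\G(k))$. Hence $\partial$ embeds $Q$.

By Hilbert's Theorem 90, $H^1(k,Z)=E^\times/\phi(E^\times)$, and similarly over each $k_v$. Let $\Sel$ be the group of classes that are locally represented by units at all finite places. Let $\Sel^+$ be defined by the same condition at the good places only. Let $\Sel^-$ consist of the classes in $\Sel^+$ that are trivial at all bad and infinite places. The groups $H^1(k_v,Z)$ have bounded order, so $[\Sel^+:\Sel^-]=e^{O(b+1)}$.

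At a good place the normalizer of $P_v$ is $\Gb(\cO_v)$, and $\partial$ maps it onto the group of unit classes. Hence $Q\le\Sel^+$. Conversely, let $\xi\in\Sel^-$. By the Hasse principle for $\G$ \cite{PlR}, $\xi=\partial g$ with $g\in\Gb(k)$, and $g\in H$ because $\xi$ is trivial at infinity. At every finite place, $g$ lies in $\pi(\G(k_v))$ times the normalizer of $P_v$. By strong approximation we can multiply $g$ by an element of $\pi(\G(k))$ so that it normalizes every $P_v$. Thus both $Q$ and $\Sel$ lie between $\Sel^-$ and $\Sel^+$.

Finally, $\phi$ is injective on fractional ideals of $E$, and the class of $a\in E^\times$ is in $\Sel$ if and only if $(a)=\phi(\mathfrak b)$ for some ideal $\mathfrak b$. The map $a\mapsto[\mathfrak b]$ takes $\Sel$ onto $\cC(k,K)$. Its kernel is a quotient of $\cO_E^\times/(\cO_E^\times)^{n_0}$, which has bounded order.
\end{proof}

We also need to construct isotropic forms; compare \cite{PR2}. We use a theorem of Kottwitz \cite[Theorem~1.2, Proposition~2.6]{K}. For a connected reductive $k$-group $L$, let $A(L)$ be the torsion subgroup of the Galois coinvariants of $\pi_1(L)$. There are maps of pointed sets $\alpha_v:H^1(k_v,L)\to A(L)$ such that a family $(\xi_v)$, trivial for almost all $v$, comes from $H^1(k,L)$ if and only if $\sum\alpha_v(\xi_v)=0$. If $v$ is finite and its decomposition group has the same image in $\operatorname{Aut}\pi_1(L)$ as the whole Galois group, then $\alpha_v$ is bijective.

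\begin{lemma}\label{forms}
{\rm (i)} For every non-uniform principal arithmetic subgroup of $H$ there is a set $S_0$ of boundedly many finite places such that $v_H(k,K)\ll V\prod_{v\in S_0}e_v$.

{\rm (ii)} Let $k$ be any field of signature $(r_1,r_2)$ and $v_0$ a finite place of $k$. According to $H$, let either $K=k$, or $K$ be any quadratic extension that does not split at $v_0$ and has a certain splitting behaviour at the real places, prescribed by $H$. Then $(k,K)$ belongs to an isotropic group $\G$ with $\pi(\G(k\otimes\R))\cong H$ that is quasi-split at all finite places other than $v_0$.
\end{lemma}

\begin{proof}
An inner twist of $\G^*$ has a parabolic subgroup of a given type $\Theta$ if and only if its class comes from $H^1(k,L)$, where $L$ is the standard Levi subgroup of type $\Theta$ in the adjoint group of $\G^*$. The same holds over each $k_v$. The order of $A(L)$ is bounded.

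(i) Let $\G$ be given by $\xi\in H^1(k,L)$ with $L$ proper. Any $|A(L)|$ elements of $A(L)$ have a nonempty subfamily with sum zero. So we can replace $\xi_v$ by the trivial class at all finite places outside a set $S_0$ of size at most $|A(L)|$, and still have a global class. It defines an isotropic group that agrees with $\G$ at infinity and on $S_0$, and is quasi-split elsewhere. Keep $P_v$ for $v\in S_0$, take standard parahoric subgroups at the other places, and apply \eqref{prasad}.

(ii) Take one group $\G_0$ that defines a non-uniform lattice in $H$. Let $\Theta$ be the type of a proper parabolic subgroup of $\G_0$. If $\G_0$ is a triality form, we take $\Theta$ to be the complement of the central vertex, as we may by \cite{T1}. The involutions of the $\mathrm D_4$ diagram are conjugate. So in all cases there is a diagram automorphism $\varepsilon$, of order $1$ or $2$ and preserving $\Theta$, with the following property: each real factor of $H$ has a parabolic subgroup of type $\Theta$, and is an inner twist of the quasi-split real form defined by $1$ or by $\varepsilon$.

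Take $K=k$ if $\varepsilon=1$. Otherwise require that $K$ split at a real place exactly when the corresponding factor is inner, and define $\G^*$ by $K$ and $\varepsilon$. The real factors give classes in $H^1(k_v,L)$ at the real places. Take the trivial class at the other places $v\ne v_0$. Since $\alpha_{v_0}$ is surjective, this family can be completed to a global class.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\begin{prop}\label{lower}
The group $H$ has at least $\exp(\gamma X^2/\tau-O(t^2))$ pairwise non-conjugate torsion-free non-uniform lattices of covolume at most $x$, all contained in one principal arithmetic subgroup.
\end{prop}

We first fit a field to a given set of primes.

\begin{lemma}\label{field}
Let $y$ be a large integer, and let $\cP$ be a set of at least $(\log y)^2$ primes in $(2d^2,y]$. There are $k$, $K$ and $v_0\mid2$ as in Lemma~\ref{forms}(ii), with $\D_K\le y^{O(1)}$, such that $\gg\#\cP$ of the primes $p\in\cP$ lie below a place $v$ that splits in $K$ and has $k_v=\Q_p$.
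\end{lemma}

\begin{proof}
Fix a monic separable $f_0\in\Z[T]$ of degree $d$ with exactly $r_1$ real roots. Let $N$ be a sufficiently large constant multiple of $4y$, and put $F(T)=N^df_0(T/N)$. For $a=4j+2$ with $0\le j<y$, the polynomial $F+a$ has exactly $r_1$ real roots and is Eisenstein at $2$. A root $\alpha$ generates a field $k$ of signature $(r_1,r_2)$ with $\D_k\le y^{O(1)}$, and $\alpha$ is a uniformizer at the place $v_0$ above $2$.

Modulo $p\in\cP$, the polynomial $F$ takes at least $p/d$ values, and fewer than $d$ of them are critical values. So for at least $p/2d$ classes $a$, the polynomial $F+a$ has a simple root modulo $p$. This gives a place with $k_v=\Q_p$. For random $j$ it happens with probability at least $1/4d$. Hence some $j$ works for at least $\#\cP/4d$ primes.

Suppose that $K$ is to be quadratic. The lattice $4\Z[\alpha]\subset k\otimes\R$ has a fundamental domain of diameter $y^{O(1)}$. So there is $\eta\in\alpha+4\Z[\alpha]$ with the required signs at the real places and with all conjugates of size $y^{O(1)}$. Discard the $O(\log y)$ primes dividing its norm. For a random odd $b\in[1,2y]$, the number $b\eta$ is a nonzero square modulo a given remaining place with probability at least $1/5$. Choose $b$ that works for a fifth of them, and put $K=k(\sqrt{b\eta})$. This extension ramifies at $v_0$.
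\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Put
$$q^*=e^{R\tau/(R+\sigma)},\qquad y=\lceil Cq^*e^\tau\rceil,$$
where $C$ is a large constant. Note that $e^\tau=X/\log_2X$ and $\log y\asymp\log X$. By \eqref{ident}, $\log q^*/\log y\to\sigma<\frac12$. Lemma~\ref{primes} gives $q\asymp q^*$ and a set $\cP$ of $\gg Ct$ primes $p\le y$ with $p\equiv1\bmod q$. For large $C$, Lemma~\ref{field} gives $k$, $K$ and at least $t$ places $v$ over distinct primes of $\cP$, split in $K$ and with $k_v=\Q_p$. Take $\G$ from Lemma~\ref{forms}(ii), and let $\Lambda$ be principal with $P_v$ standard for $v\ne v_0$. Then $\mu(H/\Lambda')\le y^{O(1)}$.

With another large constant $C'$, put
$$n=l\Bigl\lfloor\frac{X-C't}{2Rl\tau}\Bigr\rfloor,\qquad a=\lfloor\sigma n\rfloor,$$
and let $\Sigma$ consist of $n/l$ of our places. For $v\in\Sigma$ the group $\G$ splits over $k_v=\Q_p$. An Iwahori subgroup $I_v\le P_v$ has index $O(p^{Rl})$, and its quotient by its pro-$p$ radical $I_v^+$ is $(\F_p^\times)^l$. So $\prod_{v\in\Sigma}I_v$ maps onto $(\Z/q)^n$. The latter group has at least $q^{a(n-a)}$ subgroups of index $q^a$, namely the graphs of the homomorphisms $(\Z/q)^{n-a}\to(\Z/q)^a$. For the preimage $D$ of such a subgroup, put
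$$\Delta_D=\G(k)\cap\Bigl(D\times P_{v_0}(4)\times\prod_{v\notin\Sigma\cup\{v_0\}}P_v\Bigr).$$
By Minkowski's lemma, $P_{v_0}(4)$ and its image in $\Gb(k_{v_0})$ are torsion-free. The logarithm of the covolume of $\pi(\Delta_D)$ is at most
$$Rn\log y+a\log q+O(t)\le n\bigl(R\tau+(R+\sigma)\log q^*\bigr)+O(t)=2Rn\tau+O(t).$$
This is at most $X$ if $C'$ is large. By \eqref{ident}, the logarithm of the number of groups $D$ is at least
$$\sigma(1-\sigma)n^2\log q^*-O(X)=wRn^2\tau-O(X)=\gamma X^2/\tau-O(t^2).$$

Suppose that $g\in H$ conjugates $\pi(\Delta_D)$ to $\pi(\Delta_{D'})$. Then $g\in\Gb(k)$, and $g$ conjugates the adelic closure of $Z(k)\Delta_D$ to that of $Z(k)\Delta_{D'}$. Since $P_{v_0}(4)$ meets $Z$ trivially, these closures meet $\prod_{v\in\Sigma}\G(k_v)$ in $D$ and $D'$. So $gDg^{-1}=D'$. It follows that $g$ normalizes $I_v^+$, and hence $I_v$, for each $v\in\Sigma$. The normalizer of $I_v$ in $\Gb(k_v)$ contains $\pi(I_v)$ with index at most $|H^1(k_v,Z)|$, so it acts on $I_v/I_v^+$ through a group of bounded order. Therefore each conjugacy class contains at most $e^{O(t)}$ of our lattices.
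\end{proof}

\section{Subgroups of finite groups}

For a finite solvable group $N$ with derived series $N^{(i)}$, put $\rho(N)=\sum_{i\ge0}\rk N^{(i)}$. This does not increase on passing to sections, and it is subadditive on direct products. The following lemma is of a familiar kind; compare \cite[Section~1.3]{LS}.

\begin{lemma}\label{suppl}
Let $N$ be a solvable normal subgroup of a finite group $G$. At most $|N||F|^{\rho(N)}$ subgroups of $G$ have a given intersection $J$ with $N$ and a given image $F$ in $G/N$.
\end{lemma}

\begin{proof}
For a finite $F$-module $A$ we have $|H^1(F,A)|\le|F|^{\rk A}$. Indeed, restriction to Sylow subgroups and the inflation--restriction sequence reduce this to the case where $|F|=\ell$ is prime. In that case $H^1$ is a section of $A$ killed by $\ell$. So an extension of $F$ by $A$ has at most $|A||F|^{\rk A}$ complements. Our subgroups correspond to complements to $N_N(J)/J$ in a fixed group. Apply the last bound to the successive factors of the derived series of $N_N(J)/J$.
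\end{proof}

\begin{prop}\label{abelian}
Let $T=\prod_{i=1}^n\Z/x_i$, where $(x_i)$ is a cyclotomic sequence of bounded width, and let $0\le Y\ll X$. The number of subgroups $B\le T$ with $[T:B]\,|T|^R\le e^Y$ is at most $\exp(\gamma Y^2/\tau+O(t^2))$.
\end{prop}

\begin{proof}
If $Y\le t$, then $T$ has only $e^{O(t^2)}$ subgroups, so assume $Y>t$. We have $\rk_mT=nu_m$. By \eqref{birk} it suffices to bound $F=\sum\omega_ma_m(nu_m-a_m)$ subject to
$$\sum_m\omega_ma_m+R\sum_i\log x_i\le Y.$$
For $a\ge0$ we have $a(nu-a)-wna\le\frac14n^2\max\{u-w,0\}^2=wRn^2f(u)$. Therefore
\begin{equation}\label{F}
F\le wn\Bigl(\sum_m\omega_ma_m+Rn\sum_m\omega_mf(u_m)\Bigr).
\end{equation}
Put $\tau_Y=\log Y-\log_3Y$. If $n\le Y/(4R\log Y)$, then \eqref{F} and $f(u)\le u$ give $F\le wnY\le\gamma Y^2/\tau_Y$. Otherwise $\frac1n\sum\log x_i\le4\log Y\le5\log n$, and $\log(n\log n/\log_2n)\ge\tau_Y-O(1)$. Then Proposition~\ref{entropy} gives
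$$F\le wn\bigl(Y-Rn(\tau_Y-O(1))\bigr)\le\frac{wY^2}{4R(\tau_Y-O(1))}=\frac{\gamma Y^2}{\tau_Y}+O(t^2).$$
Finally, $|\tau_Y-\tau|\ll1+|\log(X/Y)|$, so $Y^2/\tau_Y=Y^2/\tau+O(t^2)$.
\end{proof}

We use the Larsen--Pink theorem \cite{LP} in the form of \cite[Corollary~3.1]{LiP}. Every subgroup $U\le\GL_N(\F_p)$ has a normal subgroup $U^*\ge O_p(U)$, of index bounded in terms of $N$, such that $U^*/O_p(U)$ is a central product of an abelian $p'$-group and quasisimple groups of Lie type in characteristic $p$.

\begin{prop}\label{local}
Let $M$ be a connected reductive group of bounded dimension over $\F_p$, with $p$ sufficiently large, and let $U\le M(\F_p)$. There exist normal subgroups $O\le U^1\le U^0$ of $U$, the centralizer $L$ of a torus in $M$, a group $T=\prod_i\Z/\Psi_{j_i}(p)$ with $\sum\varphi(j_i)=\dim Z(L)$, and a subgroup $A\le T$, such that:
\begin{itemize}
\item[(i)] $O$ is a $p$-group, and $U^1/O$ is a central product of quasisimple groups of Lie type in characteristic $p$;
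\item[(ii)] $[U:U^0]$ is bounded, and $U^0/U^1$ is a quotient of $A$;
\item[(iii)] $[M(\F_p):U]\gg p^{(\dim M-\dim L)/2}\,[T:A]$.
\end{itemize}
\end{prop}

\begin{proof}
Let $O=O_p(U)$, and let $U^1/O$ be the derived subgroup of $U^*/O$. Then (i) holds. The center of $U^*/O$ is a $p'$-group, so by the Schur--Zassenhaus theorem it lifts to an abelian subgroup $A_1\le U$. This subgroup has bounded rank, and $U^*=U^1A_1$.

\emph{Choice of $L$.} Centralizers in $M$ have boundedly many components, by B\'ezout's theorem. So do the centers of connected reductive groups of bounded dimension. Let $c$ be a common multiple of all these numbers of components, and assume $p>c$. The groups $C_M(A_1^{c^{2i}})^\circ$ are reductive and increase with $i$. So for some $i\le\dim M$, the indices $i$ and $i+1$ give the same group $L$. Put $A_2=A_1^{c^{2i+2}}$, $S=Z(L)^\circ$ and $b=\dim S$. By the choice of $c$ we have $A_2\le S(\F_p)$. Centralizers of tori are connected, so $L=C_M(S)=C_M(A_2)^\circ$.

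\emph{The order of $U$.} The group $A_2$ centralizes $U^1/O$ and has order prime to $p$. Hence $U^1=O\,C_{U^1}(A_2)$, and
\begin{equation}\label{order}
|U|\ll[O:C_O(A_2)]\cdot|C_{U^1}(A_2)|\cdot|A_2|.
\end{equation}
The group $C_{U^1}(A_2)$ is an extension of $U^1/O$ by a $p$-group, so it is generated by $p$-elements. These lie in $L$, as $p>c$, and hence in $[L,L]$. Thus $|C_{U^1}(A_2)|\ll p^{\dim L-b}$.

By the Borel--Tits theorem \cite{BT}, $U$ lies in a parabolic $\F_p$-subgroup of $M$ whose unipotent radical $N$ contains $O$. For large $p$ there is a non-degenerate invariant symmetric form on $\Lie M$, and $\Lie N$ is totally isotropic for it. The sum of the non-trivial $A_2$-isotypic components of $\Lie M$ is a non-degenerate subspace of dimension $\dim M-\dim L$. So $\Lie N$ meets it in at most half of this dimension. The centralizer $C_N(A_2)$ is smooth, and its Lie algebra is the fixed space of $A_2$ in $\Lie N$. Consequently
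$$[O:C_O(A_2)]\le[N(\F_p):C_N(A_2)(\F_p)]\le p^{(\dim M-\dim L)/2}.$$
Now \eqref{order} gives $[M(\F_p):U]\gg p^{(\dim M-\dim L)/2}\,p^b/|A_2|$.

\emph{Choice of $T$.} We have $S(\F_p)\cong X_*(S)/(p\vartheta-1)X_*(S)$, where $\vartheta\in\GL_b(\Z)$ has finite order. There are finitely many such $\vartheta$ up to conjugacy. So $X_*(S)$ has a $\vartheta$-stable sublattice of bounded index isomorphic to $\bigoplus_i\Z[\zeta_{j_i}]$. Since $\Z[\zeta_j]/(p\zeta_j-1)\cong\Z/\Psi_j(p)$, we obtain a homomorphism $T\to S(\F_p)$ whose kernel and cokernel have the same bounded order $c'$. Its image contains $A_2^{c'}$. Let $A$ be the preimage of $A_2^{c'}$, and put $U^0=U^1A_2^{c'}$. This group is normal in $U$, because $A_2^{c'}O/O$ is characteristic in $U^*/O$. Then (ii) holds, and (iii) follows from $[T:A]\asymp p^b/|A_2|$.
\end{proof}

The next lemma treats good and bad places together.

\begin{lemma}\label{roots}
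Let $L$ be a Levi subgroup of $M_v$ over $\overline\F_v$ whose center has dimension $b$. Then $\dim\cM_v-\dim L\ge2R_vb$. Here $R_v=R$, unless $\G$ is of type $\mathrm A_{2j}$ and $v$ ramifies in $K$. In that case $R_v=R-\frac12$ and $b\le j$.
\end{lemma}

\begin{proof}
Let $\Phi'$ be the relative root system of $\G$ over the maximal unramified extension of $k_v$, and let $l'$ be its rank. Both $M_v$ and $\cM_v$ have absolute rank $l'$. Their root systems are reduced subsystems of $\Phi'$, and that of $\cM_v$ contains a multiple of every root \cite[3.5]{T2}. So $\dim\cM_v=l'+h'l'$, where $h'$ is the Coxeter number of the system of non-divisible roots in $\Phi'$.

The roots of $L$ span a space of dimension $l'-b$. The non-divisible roots in this space form a parabolic subsystem, and its components have Coxeter numbers at most $h'$. Hence $\dim L\le l'+h'(l'-b)$, and $\dim\cM_v-\dim L\ge h'b$.

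If $v$ is unramified in $K$, then $h'=2R$. In the ramified cases $\mathrm A_{2j-1}$, $\mathrm D_l$, $\mathrm E_6$ and triality $\mathrm D_4$, the system $\Phi'$ is $\mathrm C_j$, $\mathrm B_{l-1}$, $\mathrm F_4$ and $\mathrm G_2$ respectively, and again $h'=2R$. For ramified $\mathrm A_{2j}$ it is $\mathrm{BC}_j$, and $h'=2j=2R-1$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\begin{prop}\label{upper}
Let $\Gamma_0=N_H(\Lambda')$ be a maximal non-uniform lattice of covolume at most $x$, belonging to the pair $(k,K)$. Let $B$ be a subgroup of $Q=\Gamma_0/\Lambda'$. Put $\nu=\log v_H(k,K)$, $X_B=X+\log|B|$ and
$$Y=\max\Bigl\{0,\ \min\bigl\{X_B-\tfrac45\nu,\ \tfrac32(X_B-\nu)\bigr\}\Bigr\}.$$
The number of lattices $\Gamma\le\Gamma_0$ with covolume at most $x$ and image $B$ in $Q$ is at most
$$\exp\bigl(\gamma Y^2/\tau+O(t\log|B|+t^2)\bigr).$$
\end{prop}

Put $\Delta=\Lambda\cap\pi^{-1}(\Gamma)$. Then
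\begin{equation}\label{budget}
\mu(H/\Lambda')\,[\Lambda:\Delta]\le x|B|\le x^{O(1)}.
\end{equation}
For a prime $p$, write $P_p=\prod_{v\mid p}P_v$, $e_p=\prod_{v\mid p}e_v$ and $M_p=\prod_{v\mid p}\mathrm{Res}_{\F_v/\F_p}M_v$. Modulo its center, $P_p$ embeds in $\GL_N(\Z_p)$ with $N=d\dim\G$. So it has bounded rank \cite{LS}. The proof has six steps.

\begin{step}\emph{Congruence subgroups suffice.}
Let $c\ge3$ bound the order of the congruence kernel. The congruence closure $\Delta^c$ contains $\Delta$ with index at most $c$. By Proposition~\ref{known}(iii), it also contains some $\Lambda(m)$ with $m\le x^{O(1)}$. We may assume that $m$ is divisible by all primes up to $c$ and by all primes below bad places. The lattice $\Gamma^c=\Gamma\pi(\Delta^c)$ has image $B$ in $Q$ and contains $\Gamma$ with index at most $c$.

A homomorphism from the profinite completion of $\Lambda(m)$ to $\mathrm{Sym}(c)$ kills all pro-$p$ subgroups with $p>c$. For these primes, $P_p(m)$ is generated by its pro-$p$ subgroups. So the homomorphism factors through a fixed extension of $\prod_{p\le c}P_p(m)$ by a group of order at most $c$. Hence there are boundedly many such homomorphisms. Since $\Gamma^c$ is generated by $\pi(\Lambda(m))$ and $O(X)$ further elements, it has $x^{O(1)}$ subgroups of index at most $c$.

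At the cost of a factor $x^{O(1)}$ we may therefore fix $m$ and assume that $\Delta\ge\Lambda(m)$. From now on we regard $\Delta$ as a subgroup of
$$\Lambda/\Lambda(m)=\prod_{p\mid m}\overline P_p,\qquad\overline P_p=P_p/P_p(m).$$
This group has order $x^{O(1)}$, and the product has $O(t)$ factors.
\end{step}

\begin{step}\emph{From $\Delta$ to $\Gamma$.}
Fix $\Delta$, and work in $G=\Gamma_0/\pi(\Lambda(m))$, which has order $x^{O(1)}$. Let $N$ be the image of $\Lambda'$. The group $\Gamma$ is generated by $\pi(\Delta)$ and one Sylow $\ell$-subgroup $\Gamma_\ell$ for each prime $\ell\mid n_0$. There are $x^{O(1)}$ choices for a Sylow subgroup $G_\ell\ge\Gamma_\ell$ of $G$. There are also $x^{O(1)}$ choices for $\Gamma_\ell\cap N$, which is a Sylow subgroup of $\pi(\Delta)$. By Lemma~\ref{suppl}, at most $|N||B|^{\rho(G_\ell\cap N)}$ choices then remain for $\Gamma_\ell$.

The group $G_\ell\cap N$ is a quotient of a product of Sylow $\ell$-subgroups of the $\overline P_p$, each of bounded rank. For $p\ne\ell$ the factor embeds in $M_p(\F_p)$, so it is monomial of bounded degree and has bounded derived length. For $p=\ell$ it is nilpotent of order $x^{O(1)}$, so it has derived length $O(\log X)$. Hence $\rho(G_\ell\cap N)\ll t$, and each $\Delta$ gives at most $x^{O(1)}|B|^{O(t)}$ lattices $\Gamma$. It remains to count the groups $\Delta$.
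\end{step}

\begin{step}\emph{Projections.}
As the ranks are bounded, there are $x^{O(1)}$ choices for the projections $U_p\le\overline P_p$ of $\Delta$. Fix them, and put $U=\prod U_p$. Let $p_0$ be a large constant. For $p>p_0$, apply Proposition~\ref{local} to the image of $U_p$ in $M_p(\F_p)$. Taking preimages, we obtain normal subgroups $O_p\le U_p^1\le U_p^0$ of $U_p$, where $O_p$ is a $p$-group. We also obtain $L_p$ and $A_p\le T_p$. For $p\le p_0$, let all three subgroups equal the largest normal $p$-subgroup of $U_p$. In every case $[U_p:U_p^0]$ is bounded.

The group $O=\prod O_p$ is nilpotent of bounded rank, so it has $x^{O(1)}$ subgroups and $\rho(O)\ll\log X$. By Lemma~\ref{suppl}, $\Delta O$ determines $\Delta$ up to $e^{O(X\log X)}$ choices. Replacing $\Delta$ by $\Delta O$ preserves \eqref{budget}. So we assume $\Delta\ge O$.
\end{step}

\begin{step}\emph{The semisimple parts.}
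We claim that $\Delta$ contains every $U_p^1$. Let $p>p_0$. By Goursat's lemma, $U_p/(\Delta\cap U_p)$ is a quotient of a subdirect product of the groups $U_{p'}$ with $p'\ne p$. By the Larsen--Pink theorem, each of its composition factors is therefore cyclic, of bounded order, or of Lie type in a characteristic $p'\ne p$. For large $p_0$, none of these is a simple group of Lie type in characteristic $p$. A non-trivial quotient of $U_p^1/O_p$ would have such a composition factor. So the image of $U_p^1$ in $U_p/(\Delta\cap U_p)$ is trivial.
\end{step}

\begin{step}\emph{Passing to an abelian group.}
We now work in $\prod U_p/U_p^1$. The subgroup $E=\prod U_p^0/U_p^1$ is abelian and normal, of rank $O(t)$ and index $e^{O(t)}$. The quotient by $E$ has $e^{O(t^2)}$ subgroups. So by Lemma~\ref{suppl}, $\Delta\cap E$ determines $\Delta$ up to $e^{O(t^2)}$ choices.

Take $S_0$ from Lemma~\ref{forms}(i). Let $S_1$ be the set of primes $p\mid m$ with $p>p_0$ that lie below no place of $S_0$. The factors of $E$ with $p\notin S_1$ form a group of bounded rank. By Lemma~\ref{suppl} again, $\Delta\cap E$ is determined up to $x^{O(1)}$ choices by its projection to $\prod_{p\in S_1}U_p^0/U_p^1$. That product is a quotient of the subgroup $A=\prod_{p\in S_1}A_p$ of $T=\prod_{p\in S_1}T_p$. We are thus reduced to counting the subgroups of $T$ of index at most $r=[U:\Delta][T:A]$. The orders of the cyclic factors of $T$ form a cyclotomic sequence of bounded width.
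\end{step}

\begin{step}\emph{The covolume.}
Put $W=V\prod_{v\in S_0}e_v$ and
$$I=\log[U:\Delta]+\sum_{p\in S_1}\log\bigl(e_p[\overline P_p:U_p]\bigr).$$
By \eqref{prasad} and \eqref{budget}, $I\le X_B-\log W+O(1)$. By Lemma~\ref{forms}(i), $\log W\ge\nu-O(1)$.

Over $\overline\F_p$, the group $M_p$ is a product of $[\F_v:\F_p]$ conjugates of $M_v$ for each $v\mid p$. The group $L_p$ is a product of Levi subgroups of these factors. Let $b_i$ be the dimensions of their centers, and let $R_i$ be the corresponding numbers $R_v$. Then $\log|T_p|=\sum b_i\log p+O(1)$. The estimate for $e_v$ in \eqref{prasad}, Proposition~\ref{local}(iii) and Lemma~\ref{roots} give
$$\log\bigl(e_p[\overline P_p:U_p]\bigr)\ge\sum_iR_ib_i\log p+\log[T_p:A_p]-O(1).$$
We always have $R_i\ge\frac23R$. Moreover, $R_i=R$ except at the ramified places in type $\mathrm A_{2j}$. At those places the total deficit $\sum(R-R_i)b_i\log p$ is at most
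$$\frac j2\sum_{v\text{ ramified in }K}\log q_v\le\frac js\log V=\frac{\log V}{2j+3}\le\frac15\log W.$$
Summing over $p\in S_1$, we obtain
$$\log r+R\log|T|\le\min\bigl\{I+\tfrac15\log W,\ \tfrac32I\bigr\}+O(t)\le Y+O(t).$$
Since $Y\ll X$, Proposition~\ref{abelian} bounds the number of these subgroups of $T$ by $\exp(\gamma Y^2/\tau+O(t^2))$. This proves Proposition~\ref{upper}. \qed
\end{step}

\section{Class groups and counting lattices}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{t2}]
(i) The lower bound is Proposition~\ref{lower}. A lattice contained in a principal arithmetic subgroup lies in $\pi(\G(k))$. By Proposition~\ref{selmer}, it has trivial image in $Q$ for any maximal lattice $\Gamma_0$ containing it. So the upper bound follows from Proposition~\ref{known}(ii) and Proposition~\ref{upper} with $B=1$, where $Y\le X$.

(ii) and (iii). We begin with the lower bound in (ii). Let $\Lambda'$ be a principal arithmetic subgroup of covolume $x=v_H(k,K)$. The groups between $\Lambda'$ and its normalizer are pairwise non-conjugate. Indeed, a conjugating element lies in $\Gb(k)$, and the homomorphism $\partial$ takes values in an abelian group. Hence
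\begin{equation}\label{classlower}
\log\rnu\ge\log\sub(Q),\qquad\|Q\|=\|\cC(k,K)\|+O(t).
\end{equation}
Since $t^2=o(\lambda(x))$, it follows from \eqref{norm} that the upper limit in (ii) is at least $\beta(H)$. By (i), it is also at least $\gamma$.

For the upper bound, assume $\beta(H)<\beta'<\beta''<\infty$; implied constants may now depend on $\beta'$ and $\beta''$. Let $\Gamma_0$ be as in Proposition~\ref{upper}, and put $u=\nu/X$. We have $\nu\le X+\log|Q|\ll X$. If $\nu\le t$, then $\|\cC(k,K)\|\ll t$. If $\nu>t$, then $\log\nu\sim\tau$, and so $\|\cC(k,K)\|^2\le\beta'\nu^2/\tau$. In both cases Proposition~\ref{selmer} gives
$$\|Q\|\le\sqrt{\beta'/\tau}\;uX+O(t).$$
In particular $\log|Q|\ll uX/\sqrt\tau+t$, and $u\le1+o(1)$. For every $B\le Q$ we then have
$$Y\le\eta(u)X+O(uX/\sqrt\tau+t),\qquad\eta(u)=\max\bigl\{0,\min\{1-\tfrac45u,\ \tfrac32(1-u)\}\bigr\}.$$
For $0\le u\le1$ we have $\eta(u)^2\le1-u$: use the first term of the minimum for $u\le\frac57$, and the second for $u\ge\frac57$.

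Now sum Proposition~\ref{upper} over all $B$, using \eqref{norm}. The logarithm of the number of lattices of covolume at most $x$ in $\Gamma_0$ is at most
$$\frac{X^2}\tau\Bigl(\gamma\max\{1-u,0\}+\beta'u^2+O(u/\sqrt\tau)\Bigr)+O(t^2).$$
For $u\le1$ the bracket is at most $\gamma(1-u)+\beta''u$. For $1<u\le1+o(1)$ it is at most $\beta''$. There are $x^{O(1)}$ choices for $\Gamma_0$, so
$$\log\rnu\le\max\{\gamma,\beta''\}\,X^2/\tau+O(t^2).$$
Letting $\beta''$ tend to $\beta(H)$ proves (ii). If $\beta(H)<\gamma$, we can take $\beta''<\gamma$, and (iii) follows from Proposition~\ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
In case (b) we have $n_0=1$, so $\cC(k,K)$ is trivial. In case (a), $n_0$ is a power of $2$, and $[k:\Q]\le2$ and $[K:k]\le2$. Lemma~\ref{genus} and \eqref{prasad} then give $\|\cC(k,K)\|\ll\log v/\log_2v$ for large $v=v_H(k,K)$. In both cases $\beta(H)=0$, and Theorem~\ref{t2}(iii) applies. The lattices of Proposition~\ref{lower} are torsion-free, which gives the last assertion.
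\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
(i) Here $k=\Q$, and $K$ is $\Q$ or a real quadratic field. Every real quadratic field occurs through the quasi-split unitary group, and $v_H(\Q,K)\asymp\D_K^{5/2}$ by \eqref{prasad}. We have $E=K$ and $\phi(a)=a^2/\bar a$. Conjugation inverts $\Cl(K)$, so $\cC(\Q,K)=\Cl(K)[3]$. Hence
$$\beta(H)=\frac{\log3}{25}\,\limsup_K\frac{(\rk_3\Cl(K))^2\log_2\D_K}{(\log\D_K)^2},$$
while $\gamma(H)=(4-\sqrt{15})/6$. Apply Theorem~\ref{t2}.

(ii) The $\ell$-torsion conjecture gives $\|Q\|=o(X)$, uniformly over maximal lattices of covolume at most $x$. Summing Proposition~\ref{upper} over $B$ and $\Gamma_0$ then gives $\log\rnu=o(X^2)$. Conversely, fix $\ell$ and a signature. Let $\G$ be split of type $\mathrm A_{\ell-1}$, or of type $\mathrm C_2$ if $\ell=2$, and let $H=\pi(\G(k\otimes\R))$ for $k$ of this signature. Then $\cC(k,k)\cong\Cl(k)[\ell]$ and $v_H(k,k)\asymp\D_k^{\dim\G/2}$. So \eqref{classlower} and $\log\rnu=o(X^2)$ imply $\rk_\ell\Cl(k)=o(\log\D_k)$.
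\end{proof}

\begin{rem}\label{rem}
Proposition~\ref{upper} counts subgroups, not only conjugacy classes. It therefore gives the upper bound in \eqref{main} for the number of subgroups of index at most $x$ in any fixed non-uniform lattice. For $\mathrm{PSL}_n(\Z)$ with $n\ge3$, the argument of Section~\ref{sec:lower} with $k=K=\Q$ gives the matching lower bound. For a general fixed lattice we do not obtain that lower bound, because our field $k$ varies with $x$.
\end{rem}

\begin{thebibliography}{BGLM}

\bibitem[B]{B} M. Belolipetsky, Counting maximal arithmetic subgroups, {\em Duke Math. J.} {\bf 140} (2007), 1--33.

\bibitem[BGLS]{BGLS} M. Belolipetsky, T. Gelander, A. Lubotzky, A. Shalev, Counting arithmetic lattices and surfaces, {\em Ann. of Math.} {\bf 172} (2010), 2197--2221.

\bibitem[BL1]{BL1} M. Belolipetsky, A. Lubotzky, Manifolds counting and class field towers, {\em Adv. Math.} {\bf 229} (2012), 3123--3146.

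\bibitem[BL2]{BL2} M. Belolipetsky, A. Lubotzky, Counting non-uniform lattices, {\em Israel J. Math.} {\bf 232} (2019), 201--229; arXiv:1706.02180.

\bibitem[BP]{BP} A. Borel, G. Prasad, Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups, {\em Publ. Math. IH\'ES} {\bf 69} (1989), 119--171.

\bibitem[BT]{BT} A. Borel, J. Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, {\em Invent. Math.} {\bf 12} (1971), 95--104.

\bibitem[BGLM]{BGLM} M. Burger, T. Gelander, A. Lubotzky, S. Mozes, Counting hyperbolic manifolds, {\em Geom. Funct. Anal.} {\bf 12} (2002), 1161--1173.

\bibitem[Bu]{Bu} L. M. Butler, Subgroup lattices and symmetric functions, {\em Mem. Amer. Math. Soc.} {\bf 112} (1994), no. 539.

\bibitem[D]{D} H. Davenport, {\em Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem[FSW]{FSW} C. Frei, E. Sofos, M. Widmer, Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields, arXiv:2610.18491.

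\bibitem[GLNP]{GLNP} D. Goldfeld, A. Lubotzky, N. Nikolov, L. Pyber, Counting primes, groups and manifolds, {\em Proc. Natl. Acad. Sci. USA} {\bf 101} (2004), 13428--13430.

\bibitem[GLP]{GLP} D. Goldfeld, A. Lubotzky, L. Pyber, Counting congruence subgroups, {\em Acta Math.} {\bf 193} (2004), 73--104.

\bibitem[KW]{KW} J. Kl\"uners, J. Wang, $\ell$-torsion bounds for the class group of number fields with an $\ell$-group as Galois group, arXiv:2003.12161.

\bibitem[K]{K} R. Kottwitz, Stable trace formula: elliptic singular terms, {\em Math. Ann.} {\bf 275} (1986), 365--399.

\bibitem[LP]{LP} M. Larsen, R. Pink, Finite subgroups of algebraic groups, {\em J. Amer. Math. Soc.} {\bf 24} (2011), 1105--1158.

\bibitem[LiP]{LiP} M. Liebeck, L. Pyber, Finite linear groups and bounded generation, {\em Duke Math. J.} {\bf 107} (2001), 159--171.

\bibitem[Liu]{Liu} B. Liu, On the extended Riemann hypothesis for totally real and CM fields, arXiv:2612.00545.

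\bibitem[LN]{LN} A. Lubotzky, N. Nikolov, Subgroup growth of lattices in semisimple Lie groups, {\em Acta Math.} {\bf 193} (2004), 105--139.

\bibitem[LS]{LS} A. Lubotzky, D. Segal, {\em Subgroup growth}, Birkh\"auser, 2003.

\bibitem[M]{M} G. A. Margulis, {\em Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[PTW]{PTW} L. Pierce, C. Turnage-Butterbaugh, M. M. Wood, On a conjecture for $\ell$-torsion in class groups of number fields: from the perspective of moments, arXiv:1902.02008.

\bibitem[PlR]{PlR} V. Platonov, A. Rapinchuk, {\em Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[P]{P} G. Prasad, Volumes of $S$-arithmetic quotients of semi-simple groups, {\em Publ. Math. IH\'ES} {\bf 69} (1989), 91--117.

\bibitem[PR1]{PR1} G. Prasad, A. Rapinchuk, Computation of the metaplectic kernel, {\em Publ. Math. IH\'ES} {\bf 84} (1996), 91--187.

\bibitem[PR2]{PR2} G. Prasad, A. Rapinchuk, On the existence of isotropic forms of semi-simple algebraic groups over number fields with prescribed local behavior, {\em Adv. Math.} {\bf 207} (2006), 646--660.

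\bibitem[Ra]{Ra} M. S. Raghunathan, On the congruence subgroup problem, {\em Publ. Math. IH\'ES} {\bf 46} (1976), 107--161; II, {\em Invent. Math.} {\bf 85} (1986), 73--117.

\bibitem[Ro]{Ro} J. Rohlfs, Die maximalen arithmetisch definierten Untergruppen zerfallender einfacher Gruppen, {\em Math. Ann.} {\bf 244} (1979), 219--231.

\bibitem[T1]{T1} J. Tits, Classification of algebraic semisimple groups, {\em Proc. Sympos. Pure Math.} {\bf 9} (1966), 33--62.

\bibitem[T2]{T2} J. Tits, Reductive groups over local fields, {\em Proc. Sympos. Pure Math.} {\bf 33} (1979), Part 1, 29--69.

\end{thebibliography}
\end{document}
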